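\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EA}{\textsc{ExpandingApprovals}}

\title{Approximating the $q$-Core Within a Factor of Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the following fair selection problem. Agents and candidates lie in a metric space, $k$ candidates are to be chosen, and each agent measures a set of candidates by her distance to its $q$-th closest member. A committee is in the $\alpha$-$q$-core if no group of agents can use its proportional share of the $k$ seats to lower the cost of each of its members by a factor greater than $\alpha$. Kellerhals and Peters showed that one committee can be in the $5$-$q$-core for every $q$, and asked for the best attainable factor. The largest known lower bound is $2.1508$.

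We show that a polynomial-time rule achieves factor $3$ for every $q$ at once, even under the Droop quota. This is exactly optimal, for each $q\ge2$, among committees that satisfy metric justified representation, the basic axiom met by the standard rules for this problem. Without any axiom, we prove that no factor below $2.658$ can be guaranteed for all $q$, even on the real line. The unrestricted optimum therefore lies between $2.658$ and $3$; we do not determine it. We also show that $5$ is the best factor implied by the axiom used in the earlier analysis.
\end{abstract}

\section{Introduction}\label{sec:intro}

In metric committee selection, a set $N$ of $n$ agents and a set $C$ of candidates are placed in a metric space, and we must choose a committee $W\subseteq C$ of size $k$. Fix an integer $q\ge1$, and let the cost of a set of candidates to an agent be her distance to its $q$-th closest member. A group of at least $\ell n/k$ agents has a natural claim to $\ell$ of the seats. If it can name $\ell$ candidates that lower the cost of every one of its members by a factor greater than $\alpha$, it has a valid complaint against $W$. A committee against which there is no such complaint is in the \emph{$\alpha$-$q$-core}. We ask: \emph{how small can $\alpha$ be, if a single committee has to work for every $q$?}

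For $q=1$ this is proportionally fair clustering~\cite{CFLM19}, where the candidates are sites for facilities and each agent uses the nearest one. Larger values of $q$ matter when one nearby member is not enough. A resident may want several clinics within reach in case some are closed, and a citizen may want several members of a panel to share her outlook. The designer rarely knows which $q$ the agents have in mind, which is the reason to ask for all values at once.

\citet{CFLM19} proved that their Greedy Capture algorithm achieves $1+\sqrt2$ for $q=1$, and that no factor below $2$ can be guaranteed. \citet{CDO26a} recently raised this lower bound to $2.1508$. The cost function for general $q$ was studied by \citet{CSV22}, and the $q$-core was introduced by \citet{EM25}, who obtained a constant factor for the selection of citizen panels. \citet{KP24} then treated arbitrary candidate sets. They showed that every committee satisfying an axiom called metric proportional justified representation (mPJR) is in the $5$-$q$-core for all $q$, and they asked for the best attainable factor. To our knowledge, $2.1508$ and $5$ are the best bounds known before this work.

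\subsection{Our Results \& Techniques}

We analyze \EA, a known rule~\cite{AL20,ALCV23} in which agents hold equal budgets and jointly buy candidates within a growing radius. Our main tool is the \emph{Shared-Candidate Lemma} of \Cref{sec:lemma}. A deviating group may be spread widely, and its members may rely on different parts of the set they propose. The lemma finds a subgroup whose members all rely on one common candidate and who, between them, are close to $q$ winners. To find it, we fractionally match the agents' money to the proposed candidates that lost, and take a candidate that is overloaded. The $q$ winners then come from two sources. Some belong to the proposal itself and are supplied by the member who is missing the fewest candidates. The others were bought by the subgroup outside the proposal. Distances are measured from a possibly different member, the one whose cost is largest.

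In \Cref{sec:core} we deduce that \EA\ is in the $3$-$q$-core for every $q$ (\Cref{thm:upper}). This holds under the Droop quota, which admits more deviations than the quota $n/k$.

We then give a family of instances on the line in which the demands of $q=1$ conflict with those of any chosen $q\ge2$. If a committee is in the $\rho$-$1$-core and the $\alpha$-$q$-core on each of these instances, then
\[
(\alpha-1)^2\ \ge\ 2\left(1+\frac1\rho\right)
\]
(\Cref{thm:lower}). The construction has two consequences. First, $3$ is the optimal factor for committees that satisfy metric justified representation (mJR). This axiom is weaker than mPJR, and both Greedy Capture and \EA\ satisfy it. Second, no rule of any kind guarantees a factor below $2.658$ for all $q$. In particular, the factor $1+\sqrt2$ available for $q=1$ cannot be extended to all $q$.

Thus we answer the question of Kellerhals and Peters exactly for rules that satisfy mJR. For arbitrary rules we narrow the range from $[2.1508,\,5]$ to $[2.658,\,3]$, but do not close it.

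\Cref{sec:mpjr} shows that mPJR alone implies nothing better than $5$, so the improvement has to use more than that axiom. \Cref{sec:related} covers further related work and \Cref{sec:disc} lists open problems. The appendix treats groups whose members use different values of $q$.

\section{Model}\label{sec:model}

An instance consists of a set $N$ of $n$ agents, a finite set $C$ of candidates, an integer $k$ with $1\le k\le|C|$, and a distance $d$ on $N\cup C$ that is nonnegative, symmetric, and satisfies the triangle inequality. Several agents or candidates may occupy the same point. A \emph{committee} is a set $W\subseteq C$ of size $k$, and its members are the \emph{winners}. For $X\subseteq C$ and $1\le q\le|X|$, we write $d_q(i,X)$ for the $q$-th smallest of the distances $d(i,x)$, $x\in X$, counted with multiplicity.

\paragraph{The $q$-Core.}
Let $\alpha\ge1$ and $1\le q\le k$. A pair $(S,T)$ with $S\subseteq N$, $T\subseteq C$ and $q\le|T|\le k$ is an \emph{$(\alpha,q)$-deviation} from $W$ if
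\[
\alpha\cdot d_q(i,T)<d_q(i,W)\qquad\text{for all } i\in S.
\]
The committee $W$ is in the \emph{$\alpha$-$q$-core} if there is no such deviation with $|S|\ge|T|\,n/k$. It is in the \emph{Droop $\alpha$-$q$-core} if there is none with $|S|>|T|\,n/(k+1)$. The Droop requirement is the stronger one. We prove our upper bound for it, and our lower bounds for the weaker one.

\paragraph{Representation Axioms.}
The following axioms are from \citet{KP24}. A committee $W$ satisfies \emph{mPJR} if, for every $t\ge0$, every integer $\ell\ge1$, and every $S\subseteq N$ with $|S|\ge\ell n/k$, the following holds: if at least $\ell$ candidates are within distance $t$ of all members of $S$, then at least $\ell$ winners are each within distance $t$ of some member of $S$. It satisfies \emph{mJR} if this holds for $\ell=1$.

\section{Shared-Candidate Lemma}\label{sec:lemma}

We first state the rule and record the properties of its payments. The rule is the spatial expanding approvals rule of \citet{ALCV23}, run with the Droop quota.

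\begin{definition}[Rule \EA]
Give each agent a budget $\beta=(k+1)/n$ and start with no winners. Let the radius $t$ run through the values $d(i,c)$, $i\in N$, $c\in C$, in increasing order. At each radius, repeat the following step for as long as possible. Take a candidate $c$ not yet selected such that the agents within distance $t$ of $c$ hold strictly more than $1$ unit of money in total, select $c$, and charge those agents a total of exactly $1$. The charge may be split in any way that leaves every balance nonnegative. After the last radius, add arbitrary candidates, free of charge, until there are $k$ winners.
\end{definition}

The agents start with $k+1$ units, and a positive amount remains after every purchase. Hence at most $k$ candidates are bought, and the rule is well defined. It runs in polynomial time: after multiplying all amounts by $n$, the charges can be taken to be integers.

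Let $W$ be the output, let $p_i(w)$ be the amount that agent $i$ pays for $w\in W$, and let $W_t$ be the set of winners bought at a radius of at most $t$. The balance of agent $i$ after these purchases is
\[
u_i(t)=\beta-\sum_{w\in W_t}p_i(w)\ \ge\ 0.
\]
For every $t\ge0$, the definition of the rule gives:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\sum_{i\in N}p_i(w)\le1$ for every $w\in W$.
\item\label{P2} If $w\in W_t$ and $p_i(w)>0$, then $d(i,w)\le t$.
\item\label{P3} If $c\notin W$, then $\sum_{i:\,d(i,c)\le t}u_i(t)\le1$.
\end{enumerate}

These properties imply mJR. Suppose that at least $n/k$ agents are within distance $t$ of a candidate $c$. If $c\in W$, there is nothing to show. Otherwise, these agents started with more than $1$ unit, so by \ref{P3} one of them paid for a winner in $W_t$. By \ref{P2}, that winner is within distance $t$ of her.

The next lemma gives a guarantee of the same kind to a group that need not be close to any one candidate.

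\begin{lemma}[\textsc{Shared-Candidate Lemma}]\label{lem:shared}
Let $W$ be an output of \EA. Let $S\subseteq N$, $T\subseteq C$ and $q$ satisfy $1\le q\le|T|$ and $|S|>|T|\,n/(k+1)$. Then there are a nonempty set $S'\subseteq S$ and a candidate $c\in T$ such that, with $r=\max_{i\in S'}d_q(i,T)$,
\begin{enumerate}[label=(\roman*)]
\item every agent in $S'$ is within distance $r$ of $c$, and
\item at least $q$ winners are each within distance $r$ of some agent in $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in S$, let $T_i$ consist of the $q$ members of $T$ closest to $i$, with ties broken arbitrarily. Every member of $T_i$ is within distance $d_q(i,T)$ of $i$. If $T_i\subseteq W$ for some $i\in S$, we can take $S'=\{i\}$ and any $c\in T_i$. So assume that each set $M_i=T_i\setminus W$ is nonempty, and write $h_i=|M_i|$ and $M=T\setminus W$.

We first choose $c$ and $S'$. Let
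\[
z_i=\beta-\sum_{w\in T\cap W}p_i(w)\ \ge\ 0
\]
be the part of $i$'s budget that is never spent on $T$. Since $\beta|S|>|T|$, property \ref{P1} gives
\begin{equation}\label{eq:money}
\sum_{i\in S}z_i\ \ge\ \beta|S|-|T\cap W|\ >\ |M|.
\end{equation}
Let each agent $i\in S$ divide the amount $z_i$ equally among the $h_i$ candidates in $M_i$. By \eqref{eq:money}, some $c\in M$ receives more than $1$. That is, for $S'=\{i\in S: c\in M_i\}$ we have $\sum_{i\in S'}z_i/h_i>1$. In particular, $S'$ is nonempty. Let $a\in S'$ minimize $h_a$. Then
\begin{equation}\label{eq:load}
\sum_{i\in S'}z_i\ \ge\ h_a\sum_{i\in S'}\frac{z_i}{h_i}\ >\ h_a.
\end{equation}
Define $r$ as in the statement. Each $i\in S'$ has $c\in T_i$, so $d(i,c)\le d_q(i,T)\le r$. This proves (i).

To prove (ii), consider the winners outside $T$ that members of $S'$ helped to buy by radius $r$:
\[
J=\{w\in W_r\setminus T:\ p_i(w)>0\text{ for some }i\in S'\}.
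\]
For each $i\in S'$,
\[
z_i\ \le\ \beta-\sum_{w\in W_r\cap T}p_i(w)\ =\ u_i(r)+\sum_{w\in J}p_i(w).
\]
We sum this over $S'$. Because $c\notin W$ and (i) holds, \ref{P3} bounds the sum of the terms $u_i(r)$ by $1$. By \ref{P1}, the remaining terms add up to at most $|J|$. Together with \eqref{eq:load}, this gives $h_a<1+|J|$. Both $h_a$ and $|J|$ are integers, so $|J|\ge h_a$.

By \ref{P2}, every winner in $J$ is within distance $r$ of some agent in $S'$. In addition, the $q-h_a$ winners in $T_a\cap W$ are within distance $d_q(a,T)\le r$ of $a\in S'$. These two sets of winners are disjoint, because $J\cap T=\emptyset$. Their union therefore has at least $q$ members, which proves (ii).
\end{proof}

\section{The Approximation Factor of the $q$-Core}\label{sec:core}

We start with the upper bound. The lemma made no use of the triangle inequality, and one application of it now suffices.

\begin{theorem}\label{thm:upper}
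In every instance, every output of \EA\ satisfies mJR and is in the Droop $3$-$q$-core for all $q\in\{1,\dots,k\}$.
\end{theorem}

\begin{proof}
We verified mJR in \Cref{sec:lemma}. Let $W$ be an output, and fix $S$, $T$ and $q$ with $q\le|T|\le k$ and $|S|>|T|\,n/(k+1)$. Take $S'$, $c$ and $r$ from \Cref{lem:shared}, and let $j\in S'$ be an agent with $d_q(j,T)=r$. If a winner $w$ is within distance $r$ of an agent $i\in S'$, then
\[
d(j,w)\ \le\ d(j,c)+d(c,i)+d(i,w)\ \le\ 3r.
\]
There are at least $q$ such winners. Hence $d_q(j,W)\le3\,d_q(j,T)$, and $(S,T)$ is not a $(3,q)$-deviation.
\end{proof}

Since mJR implies membership in the $(1+\sqrt2)$-$1$-core~\cite{KP24}, the same committee also keeps the guarantee of Greedy Capture for $q=1$.

We turn to lower bounds. In the construction below, two outlying agents each insist on a nearby winner of their own. Each of them can also join the agents in the middle to claim $q$ seats, and the seats that remain can satisfy only one of the two claims.

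\begin{theorem}\label{thm:lower}
Let $2\le q<k$, and let $\rho\ge1$ and $\alpha>1$ satisfy $(\alpha-1)^2<2(1+1/\rho)$. There is an instance on the real line with $n=k$ such that no committee in the $\alpha$-$q$-core is in the $\rho$-$1$-core or satisfies mJR.
\end{theorem}

\begin{proof}
The hypothesis can be written as $\frac{2}{\alpha-1}\left(1+\frac1\rho\right)>\alpha-1$. So we can choose $r>0$ slightly below $2/(\alpha-1)$ and $s>0$ slightly below $r/\rho$ such that
\begin{equation}\label{eq:params}
\rho s<r,\qquad r+2>\alpha r,\qquad 1+r+s>\alpha.
\end{equation}
Note that $s<r$. The instance is shown in \Cref{fig:line}. There are $q-1$ \emph{central} agents at $0$, and two agents $v_-$ and $v_+$ at $\mp(1+r)$, with $v_-$ on the left. There is a set $Y_-$ of $q$ candidates at $-1$ and a set $Y_+$ of $q$ candidates at $1$. There is a candidate $x_-$ at $-(1+r+s)$ and a candidate $x_+$ at $1+r+s$. Finally, there are $k-q-1$ \emph{remote} agents at distinct points to the right of $2r+3$, each sharing her location with one candidate. In total $n=k$, so every agent is entitled to one seat.

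\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.8]
\draw (-3,0)--(3,0);
\foreach \x in {-2.21,0,2.21} \filldraw (\x,0) circle (1.4pt);
\foreach \x in {-2.66,-1,1,2.66} \draw[fill=white] (\x-0.05,-0.05) rectangle (\x+0.05,0.05);
\node[below=5pt] at (0,0) {$q-1$ agents};
\node[below=5pt] at (-2.21,0) {$v_-$};
\node[below=5pt] at (2.21,0) {$v_+$};
\node[below=5pt] at (-1,0) {$Y_-$};
\node[below=5pt] at (1,0) {$Y_+$};
\node[below=5pt] at (-2.66,0) {$x_-$};
\node[below=5pt] at (2.66,0) {$x_+$};
\foreach \x/\l in {-2.435/s,-1.6/r,-0.5/1,0.5/1,1.6/r,2.435/s} \node[above] at (\x,0) {\small $\l$};
\end{tikzpicture}
\caption{The instance of \Cref{thm:lower}, without the remote agents. Dots are agents and squares are candidates.}
\label{fig:line}
\end{figure}

Let $W$ be a committee that is in the $\rho$-$1$-core or satisfies mJR. Agent $v_+$ is at distance $s$ from $x_+$, and at distance at least $r>\rho s\ge s$ from every other candidate. Either assumption, applied to the group $\{v_+\}$, forces $x_+\in W$. In the same way, $W$ contains $x_-$ and the candidate of every remote agent. This uses $k-q+1$ seats, so
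\[
|W\cap Y_-|+|W\cap Y_+|=q-1.
\]
As $q\ge2$, one of these two numbers is at most $q-2$. Say it is $|W\cap Y_-|$; the other case is argued in the same way.

Let $S$ consist of $v_-$ and the central agents, and let $T=Y_-$. Then $|S|=q=|T|\,n/k$. For a central agent $i$, the only winners at distance less than $1+r+s$ are the $q-1$ winners in $Y_-\cup Y_+$. By \eqref{eq:params},
\[
d_q(i,W)\ \ge\ 1+r+s\ >\ \alpha\ =\ \alpha\cdot d_q(i,T).
\]
For $v_-$, the only winners at distance less than $r+2$ are $x_-$ and those in $Y_-$, and there are at most $q-1$ of them. Again by \eqref{eq:params},
\[
d_q(v_-,W)\ \ge\ r+2\ >\ \alpha r\ =\ \alpha\cdot d_q(v_-,T).
\]
So $(S,T)$ is an $(\alpha,q)$-deviation, and $W$ is not in the $\alpha$-$q$-core.
\end{proof}

With $\rho=1$, the hypothesis of \Cref{thm:lower} reads $\alpha<3$, which matches \Cref{thm:upper}.

\begin{corollary}\label{cor:mjr}
Let $2\le q<k$. The smallest $\alpha$ for which every instance with $k$ seats has a committee that satisfies mJR and is in the $\alpha$-$q$-core is exactly $3$. It is still $3$ if the committee must work for all $q$ at once.
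\end{corollary}

With $\rho=\alpha$, the hypothesis reads $\alpha^3-2\alpha^2-\alpha-2<0$. This cubic is negative at $1$ and has exactly one root greater than $1$, namely $\alpha^*=2.6589\ldots$

\begin{corollary}\label{cor:general}
For every $k\ge3$ and $1\le\alpha<\alpha^*$, there is an instance on the real line in which no committee is in both the $\alpha$-$1$-core and the $\alpha$-$2$-core. Hence the best factor that can be guaranteed for all $q$ at once lies in $[\alpha^*,3]$.
\end{corollary}

For a concrete example, take $\alpha=2.65$, $r=1.21$ and $s=0.45$, with three agents and three seats.

\subsection{Comparing \EA\ with mPJR}\label{sec:mpjr}

The earlier factor of $5$ applies to every committee that satisfies mPJR~\cite{KP24}, whereas our proof looks at the payments. The next example shows that the axiom alone cannot give a better factor.

\begin{proposition}\label{prop:mpjr}
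There is an instance with a committee that satisfies mPJR and is not in the $\alpha$-$4$-core for any $\alpha<5$.
\end{proposition}

\begin{proof}
Let $n=24$ and $k=8$, so $n/k=3$. Divide the agents into three \emph{groups} of eight, and divide each group into two \emph{teams} of four. Distances are shortest paths in the following graph.
\begin{itemize}
\item Two \emph{common} candidates are each joined to all agents by edges of length $1$.
\item Each group has two \emph{group} candidates, each joined to its members by edges of length $1$.
\item Each team has one \emph{team} candidate, joined to its members by edges of length $3$.
\end{itemize}
Any two distinct agents are at distance $2$. An agent is therefore at distance $3$ from the candidates of the other groups, and at distance $5$ from the candidates of the other teams.

Let $W$ consist of the two common candidates and the six team candidates. To check mPJR, let $|S|\ge3\ell$ and suppose that $\ell$ candidates are within distance $t$ of all of $S$. Then $t\ge1$ and $\ell\le8$. If $\ell\le2$, the common candidates satisfy the requirement. If $\ell\ge3$, then $|S|\ge9$, so $S$ meets two groups. Only the two common candidates are at distance less than $3$ from all of $S$, so $t\ge3$. The set $S$ meets at least $3\ell/4$ teams. Hence at least $2+3\ell/4\ge\ell$ winners are each within distance $t$ of a member of $S$.

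Now let $T$ consist of the two common candidates and the six group candidates, so that $|N|=|T|\,n/k$. Every agent $i$ has $d_4(i,T)=1$. Her four smallest distances to $W$ are $1,1,3,5$, so $d_4(i,W)=5$. Thus $(N,T)$ is an $(\alpha,4)$-deviation for every $\alpha<5$.
\end{proof}

\section{Other Related Work}\label{sec:related}

The expanding approvals rule was introduced by \citet{AL20} for ranked ballots, and was brought to metric spaces by \citet{ALCV23} and \citet{KKK24}. The axioms mJR and mPJR adapt the rank-based axioms of \citet{BP23}. Properties \ref{P1}--\ref{P3} are a radius-by-radius form of priceability~\cite{PS20}. Counting a group's money against the candidates it proposes is a standard technique in approval voting, where it is used to study the core and fully justified representation~\cite{PS20,PPS21}. \Cref{lem:shared} uses an averaging step of this type. What it adds is a way to count winners inside and outside the proposal together when the agents' costs differ.

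For $q=1$, \citet{MS20} study particular metric spaces, \citet{KP25} relate the problem to $\beta$-plurality points, and \citet{CDO26b} study the case in which agents are also candidates. A different relaxation of the core enlarges the deviating group instead of scaling its costs. \citet{JMW20} show that a constant enlargement suffices for arbitrary monotone preferences, when these preferences are known to the rule.

\section{Discussion}\label{sec:disc}

We showed that one committee, computable in polynomial time, is in the $3$-$q$-core for every $q$, and that this factor is optimal subject to mJR. Without that axiom, the optimum lies between $\alpha^*\approx2.659$ and $3$, and its value remains open. By \Cref{cor:mjr}, a rule that beats $3$ must sometimes deny a group of $n/k$ agents a winner within the radius at which they agree on a candidate. None of the rules based on a growing radius that satisfy mJR can do so.

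Our unconditional lower bound plays two values of $q$ against each other. It says nothing about a rule designed for one fixed $q$, where \Cref{thm:upper} still gives $3$ but the optimum may be smaller. It also uses candidates that are not located at agents, so a better factor may be possible when every agent is a candidate.

\appendix
\section{\EA\ and Agents with Different Values of $q$}\label{sec:hetero}

In the $q$-core, all members of a deviating group use the same $q$. The factor $3$ survives when each member picks her own value, provided the group is four times as large.

\begin{proposition}\label{prop:hetero}
Let $W$ be an output of \EA. Let $T\subseteq C$ be nonempty, let $|S|\ge4|T|\,n/(k+1)$, and let $q_i\in\{1,\dots,|T|\}$ for each $i\in S$. Then some $j\in S$ has $d_{q_j}(j,W)\le3\,d_{q_j}(j,T)$.
\end{proposition}

\begin{proof}
Let $T_i$ consist of the $q_i$ members of $T$ closest to $i$, and let $r_i=d_{q_i}(i,T)$. Define $M$, $M_i$, $h_i$ and $z_i$ as in the proof of \Cref{lem:shared}. We may assume that every $h_i\ge1$, since otherwise $j=i$ works. By \ref{P1},
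\[
Z:=\sum_{i\in S}z_i\ \ge\ 4|T|-|T\cap W|\ \ge\ 4|M|\ >\ 0.
\]
Number the agents of $S$ in nondecreasing order of $r_i$, and put $x_i=z_i/h_i$. For $c\in M$ and $j\in S$, let
\[
S_{c,j}=\{i\in S: i\le j,\ c\in M_i\},\qquad L_j(c)=\sum_{i\in S_{c,j}}x_i,\qquad L(c)=\sum_{i\in S:\,c\in M_i}x_i.
\]
Then $\sum_{c\in M}L(c)=Z=\sum_{j\in S}x_jh_j$. Exchanging the order of summation and applying the Cauchy--Schwarz inequality,
\[
\sum_{j\in S}x_j\sum_{c\in M_j}L_j(c)\ \ge\ \frac12\sum_{c\in M}L(c)^2\ \ge\ \frac{Z^2}{2|M|}\ \ge\ 2Z\ =\ \sum_{j\in S}x_j\cdot2h_j.
\]
So some agent $j$ has $\sum_{c\in M_j}L_j(c)\ge2h_j$. Fix this agent, and let $r=r_j$.

Write $y_i=\sum_{w\in W_r\setminus T}p_i(w)$. As before, $z_i\le u_i(r)+y_i$. For $c\in M_j$, all agents in $S_{c,j}$ are within distance $r$ of $c\notin W$. Hence \ref{P3} and $h_i\ge1$ give $\sum_{i\in S_{c,j}}u_i(r)/h_i\le1$, and therefore
\[
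\sum_{c\in M_j}\ \sum_{i\in S_{c,j}}\frac{y_i}{h_i}\ \ge\ \sum_{c\in M_j}\bigl(L_j(c)-1\bigr)\ \ge\ h_j.
\]
Each agent $i$ appears in the double sum at most $h_i$ times. So the agents in $\bigcup_{c\in M_j}S_{c,j}$ pay at least $h_j$ in total for winners in $W_r\setminus T$. By \ref{P1}, they pay for at least $h_j$ distinct such winners. Each of these agents is within distance $2r$ of $j$, so by \ref{P2} each of these winners is within distance $3r$ of $j$. Adding the $q_j-h_j$ winners in $T_j\cap W$ gives $d_{q_j}(j,W)\le3r$.
\end{proof}

\end{document}
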